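# Arithmetic of the Álvarez class and deformation invariance of tautness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez López proved that a Riemannian foliation of a closed manifold is taut if and only if the class of the basic component $\kappa_b$ of its mean curvature vanishes. We sharpen this criterion for a class of structural Lie algebras that contains all solvable ones: the foliation is non-taut if and only if $\exp\int_\gamma\kappa_b$ is an algebraic number different from $1$ for some loop $\gamma$. For the same class we prove that tautness is invariant under deformations of the foliation. This answers a question of Nozawa for all Riemannian foliations of codimension at most four, and on all manifolds whose fundamental group has no non-abelian free subgroup.

## 1. Introduction

Manifolds are smooth and connected. Let $\mathcal F$ be a Riemannian foliation of codimension $q$ on a closed manifold $M$, with structural Lie algebra $\mathfrak g$ in the sense of Molino [Mo]. It is *taut* if its leaves are minimal for some metric.

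### Known results

Álvarez López [A1], using Masa's theorem [Ma], proved the following. The basic component $\kappa_b$ of the mean curvature form of a bundle-like metric is closed. Its class $\xi(\mathcal F)$, which we regard as an element of $H^1(M;\mathbb R)$, does not depend on the metric. The foliation is taut if and only if $\xi(\mathcal F)=0$.

Domínguez [D] showed that the mean curvature can be made basic. In [A2], $\xi(\mathcal F)$ was expressed through Molino's commuting sheaf. The strongest previous results on its values and its behaviour under deformation are Nozawa's.

* If the holonomy group of the Lie foliation in Molino's structure theorem is polycyclic, all periods of $\xi(\mathcal F)$ are logarithms of algebraic integers. This applies if $\pi_1M$ is polycyclic or $\mathfrak g$ is nilpotent. If $\mathfrak g$ is semisimple, then $\xi(\mathcal F)=0$ [N1].
* In a *smooth family* of Riemannian foliations, meaning that the foliations and their transverse metrics depend smoothly on $t$, the class $\xi(\mathcal F_t)$ is continuous [N2, Theorem 1]. Hence tautness is deformation invariant if $\pi_1M$ is polycyclic or all the structural algebras are nilpotent.

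Nozawa asked whether tautness is always deformation invariant [N2, Question 5]. His argument shows that $\xi(\mathcal F_t)$ is constant, and this is false in general: the class varies in Meigniez's families of solvable Lie foliations ([Me1, Me2]; see [N2, §1]).

Even the following case was left open. Let $GA$ be the orientation-preserving affine group of the line. Can a $GA$-Lie foliation, which is never taut, be deformed into an $\mathbb R^2$-Lie foliation, which is always taut? Nozawa excluded this for $\dim M\le4$ [N2, Corollary 7].

### New results

Call a real Lie algebra **tame** if every noncompact simple factor of a Levi subalgebra centralizes the radical. Solvable algebras, algebras with compact Levi subalgebra, and reductive algebras are tame.

Let $\mathbb A\subset\mathbb R$ be the countable $\mathbb Q$-vector space of logarithms of positive real algebraic numbers. A real cohomology class of degree one is **arithmetic** if all its periods lie in $\mathbb A$.

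**Theorem A.** *Suppose that $\mathfrak g$ is tame.*

1. *$\mathcal F$ is non-taut if and only if there is a loop $\gamma$ such that $\exp\int_\gamma\kappa_b$ is an algebraic number different from $1$.*
2. *If $\mathfrak g$ is unimodular, then $\xi(\mathcal F)$ is arithmetic.*

Meigniez's families show that unimodularity cannot be dropped from (2).

**Theorem B.** *Let $(\mathcal F_t)$ be a smooth family of Riemannian foliations of a closed manifold $M$, parametrized by a connected open subset of a Euclidean space. Assume one of the following:*

1. *every non-taut member has tame structural Lie algebra;*
2. *the codimension is at most $4$;*
3. *$\pi_1M$ contains no non-abelian free group.*

*Then either every $\mathcal F_t$ is taut or none is.*

In particular, in no dimension can a $GA$-Lie foliation be deformed through Riemannian foliations into an $\mathbb R^2$-Lie foliation. For transversely oriented families as in Theorem B, Poincaré duality of the basic cohomology is also deformation invariant, by [A1, Corollary 6.2].

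**Theorem C.** *For every closed manifold $M$ there are finitely many pairs $(h_j,c_j)\in H_1(M;\mathbb Z)\times(\mathbb A\setminus\{0\})$, depending only on the homotopy type of $M$, with the following property. Let $\mathcal F$ be a non-taut $G$-Lie foliation of $M$. Suppose that $\operatorname{Lie}G$ has compact (possibly zero) Levi subalgebra, or that it is tame and the leaves are dense. Then $\xi(\mathcal F)(h_j)=c_j$ for some $j$.*

So these foliations are taut as soon as $\xi(\mathcal F)$ lies in a fixed neighbourhood of $0$, independent of $G$ and $\mathcal F$.

We do not settle Nozawa's question for non-tame algebras in codimension at least five. We also do not claim that the algebraic numbers in Theorem A are integers.

Sections 2 and 3 prove a finiteness theorem for foliations with a transverse similarity structure. Sections 4 and 5 relate it to $\xi(\mathcal F)$. Section 6 uses collapsing theory to deal with the jumping of leaf closures in a family.

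## 2. Twisted cohomology

Let $X$ be a closed $n$-manifold with fundamental group $\pi$ and universal cover $\tilde X$. Local systems are real and of finite rank unless stated otherwise. For $c\in H^1(X;\mathbb R)=\operatorname{Hom}(\pi,\mathbb R)$, let $\mathbb R_c$ be the local system given by the character $e^c$. A class is **nonsingular** if it is represented by a nowhere zero closed $1$-form.

The first lemma is a uniform version of Witten's deformation estimate [W].

**Lemma 2.1.** *Fix a metric on $X$, a nowhere zero closed $1$-form $\beta$, and $b\ge0$. There are $t_0,C>0$ with the following property. Let $E$ be a Euclidean vector bundle of any rank with a flat connection $\nabla^0+B$, where $\nabla^0$ is a metric connection and $|B|\le b$ in operator norm. Put $d_t=d_E+t\beta\wedge$. If $|t|\ge t_0$, every smooth $d_t$-closed form $\theta$ equals $d_t\sigma$ for a smooth $\sigma$ with*
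$$\|\sigma\|_{L^2}\le C|t|^{-1}\|\theta\|_{L^2}.$$

*Proof.* In a local orthonormal frame put
$$\mathcal D=\sum_i(e^i\wedge-\iota_{e_i})\nabla^0_{e_i},\qquad \hat\beta=\beta\wedge+\iota_{\beta^\sharp}.$$
The operator $\hat\beta$ anticommutes with each $e^i\wedge-\iota_{e_i}$, and $\hat\beta^2=|\beta|^2$. Thus $\mathcal D\hat\beta+\hat\beta\mathcal D$ has order zero and is bounded in terms of $\nabla\beta$ alone. Hence
$$\|(\mathcal D+t\hat\beta)\sigma\|^2\ge(t^2\min|\beta|^2-C_1|t|)\|\sigma\|^2.$$
The operator $d_t+d_t^*$ differs from $\mathcal D+t\hat\beta$ by an operator of norm at most $C_2b$, where $C_2$ depends only on $n$. So $\|(d_t+d_t^*)\sigma\|\ge C^{-1}|t|\|\sigma\|$ for large $|t|$. By Hodge theory we may take $\sigma=d_t^*(d_t+d_t^*)^{-2}\theta$. ∎

Define
$$\mathcal S=\{c\in H^1(X;\mathbb R): H^*(X;V\otimes\mathbb R_c)\ne0\text{ for some orthogonal local system }V\}.$$
A bounded set of classes can be represented by uniformly bounded closed forms. So Lemma 2.1 gives the following.

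**Corollary 2.2.** *If $\beta$ is a nonsingular class and $\mathcal B\subset H^1(X;\mathbb R)$ is bounded, then $\{t\in\mathbb R:(t\beta+\mathcal B)\cap\mathcal S\neq\emptyset\}$ is bounded.*

For $m\ge1$, let $\operatorname{Sim}(m)$ be the group of maps $u\mapsto e^\lambda Ou+b$ of $\mathbb R^m$, with $O\in O(m)$. It acts affinely on $\mathbb R\times\mathbb R^m$ by
$$(f,u)\mapsto(f+\lambda,\ e^\lambda Ou+b).$$
A homomorphism $\rho:\pi\to\operatorname{Sim}(m)$ determines a class $\lambda(\rho)\in H^1(X;\mathbb R)$. Its linear part is a local system $U_\rho=V_\rho\otimes\mathbb R_{\lambda(\rho)}$ with $V_\rho$ orthogonal.

Call $\rho$ **geometric** if there is a $\rho$-equivariant submersion $\tilde X\to\mathbb R\times\mathbb R^m$. In that case $m<n$, and we call $\lambda(\rho)$ a **dilation class**. Dilation classes are nonsingular.

**Lemma 2.3** (Ehresmann–Thurston principle). *The geometric homomorphisms form an open subset of $\operatorname{Hom}(\pi,\operatorname{Sim}(m))$.*

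*Proof.* Let $F$ be a $\rho$-equivariant submersion. Choose $\varphi\in C_c^\infty(\tilde X)$ with $\sum_{\gamma}\varphi(\gamma^{-1}x)=1$. The map
$$F'(x)=\sum_{\gamma\in\pi}\varphi(\gamma^{-1}x)\,\rho'(\gamma)F(\gamma^{-1}x)$$
is $\rho'$-equivariant. As $\rho'\to\rho$, it tends to $F$ in $C^1$ on a compact fundamental domain. ∎

For $k\ge1$ write $U^{(k)}=S^kU$ and $U^{(-k)}=(S^kU)^*$. The next result is the main analytic step.

**Proposition 2.4.** *Let $\rho$ be geometric and $U=U_\rho$. If $E$ is a local system with $H^*(X;E)\ne0$, then $H^*(X;E\otimes U^{(k)})\ne0$ for some integer $k\neq0$.*

*Proof.* Suppose not. Let $E'$ be $E^*$ tensored with the orientation system. By Poincaré duality,
$$H^*(X;E\otimes S^kU)=H^*(X;E'\otimes S^kU)=0\qquad(k\ge1).\tag{1}$$

Let $(f,u)$ be an equivariant submersion, and put $V=V_\rho$. The forms $\alpha=df$ and $\eta=e^{-f}du$ descend to $\alpha\in\Omega^1(X)$ and $\eta\in\Omega^1(X;V)$. They satisfy
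$$d\eta+\alpha\wedge\eta=0,$$
and $(\alpha,\eta):TX\to\mathbb R\oplus V$ is surjective. Multiplication by $e^{-kf}$ identifies the de Rham complex of $S^kU$ with $(\Omega^*(X;S^kV),\,d+k\alpha\wedge)$.

Let $\mathbb S\to X$ be the unit sphere bundle of $V$. We regard elements of $S^kV$ as homogeneous polynomial functions on the spheres, with the $L^2$ norm for the invariant probability measure. This norm is parallel. Multiplication by $\eta$ is bounded uniformly in $k$.

*Step 1: an initial pair of forms.* The complex $(\Omega^*(X;E)[[z]],\,d+z\alpha\wedge)$ computes the cohomology of the local system $E\otimes\mathbb R[[z]]$ twisted by $e^{z[\alpha]}$. The same cohomology is computed by a finite simplicial cochain complex whose matrices are entire functions of $z$. That complex is exact for large real $z$, by Lemma 2.1. It is therefore exact over $\mathbb R((z))$, so the cohomology over $\mathbb R[[z]]$ is a torsion module.

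Suppose every closed $E$-valued form were the constant term of a closed formal series. By the long exact sequence for multiplication by $z$, this multiplication would be injective on the torsion module. The module would vanish, and so would $H^*(X;E)$.

Hence the term-by-term extension of some closed form meets an obstruction. That is, there are $v_0,\dots,v_\ell\in\Omega^j(X;E)$ with
$$dv_0=0,\qquad dv_i=-\alpha\wedge v_{i-1}\quad(1\le i\le\ell),$$
such that the closed form $\alpha\wedge v_\ell$ is not exact. By duality, choose a closed $\omega_0'\in\Omega^{n-1-j}(X;E')$ with
$$\int_X\alpha\wedge v_\ell\wedge\omega_0'=1.$$
Put $\omega_0(s)=\sum_i v_i\,s^{\ell-i}/(\ell-i)!$. Then $(d+\alpha\wedge\partial_s)\omega_0=0$ and $\omega_0(0)=v_\ell$.

*Step 2: extension to all orders.* For $k\ge1$ we construct
$$\omega_k\in\Omega^j(X;E\otimes S^kV)\otimes\mathbb R[s]_{\le\ell},\qquad \omega_k'\in\Omega^{n-1-j}(X;E'\otimes S^kV)$$
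satisfying
$$\bigl(d+\alpha\wedge(k+\partial_s)\bigr)\omega_k=-\eta\wedge\omega_{k-1},\qquad (d+k\alpha\wedge)\omega'_k=\eta\wedge\omega'_{k-1}.\tag{2}$$

By induction, each right-hand side is closed for the differential on the left. This uses $d\eta+\alpha\wedge\eta=0$ and the fact that $\eta\wedge\eta=0$ in $\Omega^2(X;S^2V)$. The first differential is that of an iterated extension of copies of $E\otimes S^kU$. So both equations are solvable by (1).

The term $\alpha\wedge\partial_s$ is bounded independently of $k$. By Lemma 2.1, for large $k$ we can choose $\|\omega_k\|\le (C/k)\|\omega_{k-1}\|$, and likewise for $\omega_k'$. Thus, for some constant $C$,
$$\|\omega_k\|_{L^2}+\|\omega_k'\|_{L^2}\le C^{k+1}/k!.\tag{3}$$

*Step 3: a pairing equal to one.* Let $\theta$ be a horizontal $(n-1)$-form on $\mathbb S$ with values in the orientation system of $X$. Let $\bar\theta$ be its mean over the spheres, and put $I(\theta)=\int_X\alpha\wedge\bar\theta$. Averaging commutes with the horizontal differential $d$, because $V$ is flat and orthogonal.

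By (2), the form $\tau_p=\sum_{k+l=p}\omega_k\wedge\omega'_l$ satisfies
$$d\tau_p+\alpha\wedge(p+\partial_s)\tau_p=0.$$
Stokes' theorem gives $(p+\partial_s)I(\tau_p)=0$. Since $I(\tau_p)$ is a polynomial in $s$, it vanishes for $p\ge1$.

By (3), for every $r>0$ the series
$$w=\sum_k r^k\omega_k(0),\qquad w'=\sum_k r^k\omega_k'$$
converge absolutely in $L^2(\mathbb S)$. Consequently
$$I(w\wedge w')=I(v_\ell\wedge\omega_0')=1.\tag{4}$$

*Step 4: the same pairing vanishes for large $r$.* Let $\mathcal L$ be the foliation of $\mathbb S$ tangent to the horizontal vectors killed by $\alpha$. Its leafwise forms are the horizontal forms modulo $\alpha$. The functional $I$ is defined on leafwise forms of top degree and vanishes on the exact ones.

On $\mathbb S$, the form $\eta$ is a scalar $1$-form. It is closed along $\mathcal L$, and it is nowhere zero along $\mathcal L$ because $(\alpha,\eta)$ is surjective. Choose a vector field $Y$ tangent to $\mathcal L$ with $\eta(Y)=1$.

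Put $d_\pm=d_{\mathcal L}\pm r\eta\wedge$. By (2), the partial sums of $w$ and $w'$ satisfy
$$d_+w_K=r^{K+1}\eta\wedge\omega_K(0),\qquad d_-w'_K=-r^{K+1}\eta\wedge\omega'_K.$$
Both tend to zero in $L^2$, by (3).

Let $\Phi^0_t$ be the action of the flow of $Y$ on leafwise $E$-valued forms, and put $\Phi_t=e^{rt}\Phi_t^0$. The group $\Phi_t$ commutes with $d_+$, and its generator is $d_+\iota_Y+\iota_Yd_+$. Integration by parts gives
$$\frac d{dt}I(\Phi_tw_K\wedge w'_K)=I(\iota_Y\Phi_td_+w_K\wedge w'_K)\pm I(\iota_Y\Phi_tw_K\wedge d_-w'_K).$$
Integrating over a bounded interval and letting $K\to\infty$, we see that $I(\Phi_tw\wedge w')$ is independent of $t$.

Since $\mathbb S$ is compact, $\|\Phi^0_t\|_{L^2\to L^2}\le C_0e^{C_0|t|}$, with $C_0$ independent of $r$. Take $r>C_0$ and let $t\to-\infty$. We obtain $I(w\wedge w')=0$, contradicting (4). ∎

## 3. Finiteness of dilation classes

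The conclusions of Corollary 2.2 and Proposition 2.4 depend only on the homotopy type of $X$. In this section we therefore use the words *nonsingular*, *geometric* and *dilation class* whenever the property holds on some closed manifold equipped with a homotopy equivalence to $X$. Those two results and Lemma 2.3 remain valid.

**Theorem 3.1.** *There are a subspace $L\subset H^1(X;\mathbb R)$ defined over $\mathbb Q$ and finitely many arithmetic classes $a_1,\dots,a_p$ such that:*

1. *every dilation class lies in some $a_j+L$;*
2. *$L$ contains no nonsingular class.*

*Proof.* Choose a finite presentation of $\pi$, with generators $\gamma_i$. In the coordinates $(e^\lambda,O,b)$ for the images of the generators, $\operatorname{Hom}(\pi,\operatorname{Sim}(m))$ is a semialgebraic set defined over $\mathbb Q$. It is a finite union of cells, each a connected semialgebraic real analytic submanifold defined over the real algebraic numbers [BCR, §2.9].

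Take such a decomposition for each $m<n$, and retain only the cells that contain a geometric point. Let $L$ be the span of the differences $\lambda(y')-\lambda(y)$, where $y$ and $y'$ lie in a common retained cell. Each cell contains a point with algebraic coordinates, and the class $\lambda$ of that point is arithmetic. This proves (1).

*Rationality.* This is the standard residue argument for logarithmic derivatives. Put $f_i(y)=e^{\lambda(y)(\gamma_i)}$. A real homology class $\sum h_i[\gamma_i]$ annihilates $L$ exactly when $\sum h_i\,df_i/f_i$ vanishes on each retained cell.

The complex Zariski closure of a cell is irreducible, and its complex dimension is the dimension of the cell. So the form vanishes on the cell if and only if it vanishes on a smooth projective model of this closure. If it vanishes there, taking residues gives
$$\sum_i h_i\operatorname{ord}_\Delta f_i=0$$
for every prime divisor $\Delta$. Conversely, for an integral solution of these equations, $\prod f_i^{h_i}$ has no zeros or poles and is constant. The real solutions are spanned by the integral ones. Hence $L$ is defined over $\mathbb Q$.

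*Proof of (2).* Suppose that $\beta\in L$ is nonsingular. Write
$$\beta=\sum_{b=1}^Br_b\delta_b,\qquad \delta_b=\lambda(y'_b)-\lambda(y_b),$$
where $y_b,y_b'$ lie in a retained cell $\mathcal Y_b$ and $y_b$ is geometric. The classes $\alpha_b=\lambda(y_b)$ are nonsingular.

Fix an integer $\nu\ge1$. Order the pairs $(b,i)$, with $1\le b\le B$ and $1\le i\le\nu$, lexicographically. We claim that there are nonzero integers $k_{b,i}$ such that, for every initial segment $J$ and **every** choice of points $y_{b,i}\in\mathcal Y_b$,
$$H^*\Bigl(X;\bigotimes_{(b,i)\in J}U_{y_{b,i}}^{(k_{b,i})}\Bigr)\ne0.\tag{5}$$

For empty $J$ this holds because $H^0(X;\mathbb R)\neq0$. Suppose that it holds for $J$. Let $\Pi$ be the corresponding product of cells, let $E_x$ be the tensor product at $x\in\Pi$, and let $(b,i)$ be the next pair. For $k\ne0$ consider
$$\mathcal Z_k=\{(x,y)\in\Pi\times\mathcal Y_b:H^*(X;E_x\otimes U_y^{(k)})\ne0\}.$$
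This is the zero set of a real analytic function, namely the determinant of the Laplacian of a finite simplicial cochain complex.

By Proposition 2.4, the sets $\mathcal Z_k$ cover the set of $(x,y)$ with $y$ geometric. That set is nonempty, and it is open by Lemma 2.3. By Baire's theorem, some $\mathcal Z_k$ has an interior point. By analyticity it is then all of $\Pi\times\mathcal Y_b$. This proves the claim.

The local system in (5) is an orthogonal one tensored with a positive character. Therefore
$$\sum_{(b,i)\in J}k_{b,i}\,\lambda(y_{b,i})\in\mathcal S\tag{6}$$
for all $J$ and all choices of points. We apply this twice.

First take $y_{b,i}=y_b$ throughout, and put $\sigma_{b,j}=\sum_{i\le j}k_{b,i}$. Then
$$\sigma_{b,j}\,\alpha_b+\sum_{b'<b}\sigma_{b',\nu}\,\alpha_{b'}\in\mathcal S.$$
Corollary 2.2 and induction on $b$ give a constant $K$, independent of $\nu$, with $|\sigma_{b,j}|\le K$ for all $b$ and $j$. It follows that $1\le|k_{b,i}|\le2K$. It also follows that, for each $b$, the positive $k_{b,i}$ have sum at least $(\nu-K)/2$, and the negative ones have sum at most $-(\nu-K)/2$.

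Now let $t\in\mathbb R$, and choose $\nu$ with $(\nu-K)/2\ge\max_b|tr_b|$. By adding terms of one sign, one at a time, we find subsets $I_b\subset\{1,\dots,\nu\}$ with
$$\Bigl|\sum_{i\in I_b}k_{b,i}-tr_b\Bigr|\le2K.$$
Use (6) for the full index set, with $y_{b,i}=y_b'$ for $i\in I_b$ and $y_{b,i}=y_b$ otherwise. We obtain
$$\sum_b\sigma_{b,\nu}\,\alpha_b+\sum_b\Bigl(\sum_{i\in I_b}k_{b,i}\Bigr)\delta_b\in\mathcal S.$$
This class differs from $t\beta$ by a class bounded independently of $t$. Since $t$ is arbitrary, this contradicts Corollary 2.2. ∎

## 4. Modular classes

We count a point as an infranilmanifold. An infranilmanifold $Z$ has virtually nilpotent fundamental group, and its universal cover is diffeomorphic to a Euclidean space.

Every nonzero class in $H^1(Z;\mathbb R)$ is nonsingular. Indeed, by Mal'cev's theorem its restriction to the translation lattice extends uniquely to a homomorphism from the nilpotent Lie group to $\mathbb R$. By uniqueness, the differential of this homomorphism descends to $Z$.

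A **model** on a closed manifold $X$ consists of the following data.

* A Lie group $\hat G$ whose identity component $G$ is simply connected and has tame Lie algebra $\mathfrak g$.
* A left principal $\hat G$-bundle $T\to Z$ over an infranilmanifold, such that $T/G$ is the universal cover of $Z$.
* A homomorphism $\rho:\pi_1X\to\hat G$ and a $\rho$-equivariant submersion $\tilde X\to T$.
* An $\operatorname{Ad}\rho(\pi_1X)$-invariant subspace $\mathfrak h\subset\mathfrak g$. We require $\mathfrak h=\mathfrak g$ unless $\mathfrak g$ has compact Levi subalgebra.

Its **modular class** $\zeta\in H^1(X;\mathbb R)$ is
$$\zeta(\gamma)=\log\bigl|\det(\operatorname{Ad}\rho(\gamma)|_{\mathfrak h})\bigr|.$$

**Proposition 4.1.** *Suppose that $\dim G\le D$. On some cover of $X$ of degree at most $D!$, the class $\zeta$ is a sum of at most $D^2$ dilation classes, and it is either zero or nonsingular.*

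*Proof.* Let $\mathfrak r$ and $\mathfrak n$ be the radical and nilradical of $\mathfrak g$. Put $N=\exp\mathfrak n$ and $\Lambda=\hat G/N$. Since $[\mathfrak g,\mathfrak r]\subset\mathfrak n$, we have $\mathfrak g/\mathfrak n=\mathfrak z\oplus\mathfrak s$ with $\mathfrak z$ central and $\mathfrak s$ semisimple. Let $S\subset G/N$ be the factor with Lie algebra $\mathfrak s$.

The group $\Lambda$ acts on $\mathfrak g/\mathfrak n$ and on $P=\mathfrak n/[\mathfrak n,\mathfrak n]$. By tameness, the image of $S$ in $GL(P)$ is compact.

*Step 1: a virtually nilpotent normal subgroup.* An element of $\mathfrak r$ that acts nilpotently on $P$ acts nilpotently on $\mathfrak n$, hence on $\mathfrak g$. It therefore belongs to $\mathfrak n$. So the finitely many complex weights of $\mathfrak z$ on $P$ span $\mathfrak z_{\mathbb C}^*$. Since $\Lambda$ permutes them, it acts on $\mathfrak z$ through a finite group.

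Let $C$ be the kernel of the action of $\Lambda$ on $\mathfrak g/\mathfrak n$, that is, the centralizer of $G/N$. Inner automorphisms have finite index in $\operatorname{Aut}\mathfrak s$, so $SC$ has finite index in $\Lambda$. The subgroup $C\cap(G/N)$ is central in $C$, and the quotient embeds in $\hat G/G\cong\pi_1Z$. Thus $C$ is virtually nilpotent.

*Step 2: weights.* Take the identity component of the Zariski closure of the image of $C$ in $GL(P_{\mathbb C})$, and let $C_0\subset C$ be its preimage. Then $C_0$ has finite index in $C$ and is normal in $\Lambda$. The identity component is a connected nilpotent algebraic group, so $P_{\mathbb C}$ is a direct sum of generalized weight spaces of $C_0$.

Grouping together weights with the same absolute value gives a real decomposition $P=\bigoplus P_i$. The group $\Lambda$ permutes its summands. Let $\Lambda_1$ be the kernel of this permutation action. It has index at most $D!$ and contains $C_0$ and $G/N$. Let $\hat G_1\subset\hat G$ be its preimage. We use the cover of $X$ corresponding to $\rho^{-1}(\hat G_1)$.

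On $\Lambda_1$, and hence on $\hat G_1$, define
$$\lambda_i(g)=\frac{\log|\det(g|_{P_i})|}{\dim P_i}.$$
Let $U$ be an irreducible $\Lambda_1$-subquotient of $P_i$. By Clifford's theorem the normal subgroup $C_0$ acts semisimply on $U$. It is therefore diagonalizable over $\mathbb C$, with eigenvalues of absolute value $e^{\lambda_i}$. The group $S$ has compact image, and $SC_0$ has finite index in $\Lambda_1$. So the operators $e^{-\lambda_i(g)}g|_U$ form a bounded group. Hence $\Lambda_1$ acts conformally on $U$, for a suitable inner product, with dilation factor $e^{\lambda_i}$.

The successive quotients of the lower central series of $\mathfrak n$ are quotients of $P^{\otimes j}$ with $j\le D$. So $\mathfrak n$ has an invariant filtration with conformal quotients, whose logarithmic dilation factors are sums of at most $D$ of the $\lambda_i$. On $\mathfrak g/\mathfrak n$ the determinant has absolute value one, and the action is bounded if $\mathfrak s$ is compact.

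It follows that on our cover $\zeta=\mu\circ\rho$, where $\mu$ is a sum of at most $D^2$ of the $\lambda_i$, with repetitions allowed.

*Step 3: nonsingularity.* Let $\lambda:\hat G_1\to\mathbb R$ be a nonzero smooth homomorphism. We claim that there is a function $f:T\to\mathbb R$ without critical points such that
$$f(gx)=f(x)+\lambda(g).$$
If $\lambda|_G\neq0$, any smooth section of the associated affine line bundle over $T/\hat G_1$ gives such a function. If $\lambda|_G=0$, then $\lambda$ is a nonzero class on the infranilmanifold $T/\hat G_1$, and we take a primitive of a nowhere zero closed representative.

Applied to $\mu$, this shows that $\zeta$ is zero or nonsingular on the cover.

*Step 4: each nonzero $\lambda_i$ gives a dilation class.* Let $U$ be an irreducible quotient of $P_i$, and let $\mathfrak j$ be the kernel of $\mathfrak n\to P\to P_i\to U$. We have an extension
$$1\to U\to\hat G_1/\exp\mathfrak j\to\Lambda_1\to1.\tag{7}$$

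The character $\lambda_i$ vanishes on $S$, so it is nonzero on $C_0$. Choose $c$ with $\lambda_i(c)\ne0$ in a normal nilpotent subgroup of finite index of $C_0$. Then $c-1$ is invertible on $U$, so $H^*(\langle c\rangle;U)=0$.

Every subgroup of a nilpotent group is subnormal. Hence $\langle c\rangle$ is subnormal in $\Lambda_1$. Repeated use of the Hochschild–Serre spectral sequence gives $H^*(\Lambda_1;U)=0$, with $\Lambda_1$ regarded as a discrete group. Thus (7) has a splitting $\sigma$.

This splitting is smooth. Indeed, the centralizer of $\sigma(c)$ in $G/\exp\mathfrak j$ is a closed subgroup that contains $\sigma(G/N)$ and meets $U$ trivially. So it equals $\sigma(G/N)$ and projects isomorphically, as a Lie group, onto $G/N$.

We obtain a smooth homomorphism
$$\hat G_1\to U\rtimes\Lambda_1\to\operatorname{Sim}(U)$$
with dilation factor $e^{\lambda_i}$, which maps $N$ onto the translations. A smooth section of the associated affine bundle over $T/\hat G_1$ gives an equivariant map $u:T\to U$. Its restriction to each $N$-orbit is a submersion.

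The function $f$ of Step 3 for $\lambda_i$ is constant on $N$-orbits and has no critical points. Hence $(f,u):T\to\mathbb R\times U$ is an equivariant submersion. Composing with $\tilde X\to T$ shows that $\lambda_i\circ\rho$ is a dilation class. ∎

**Corollary 4.2.** *Fix a closed manifold $X$ and an integer $D$. There are finitely many pairs $(h_j,c_j)\in H_1(X;\mathbb Z)\times(\mathbb A\setminus\{0\})$ with the following property. Let $\zeta\neq0$ be the modular class of a model with $\dim G\le D$ on a closed manifold homotopy equivalent to $X$, transported to $X$ by any homotopy equivalence. Then $\zeta(h_j)=c_j$ for some $j$. In particular, these classes do not accumulate at $0$.*

*Proof.* There are finitely many covers $X_1\to X$ of degree at most $D!$. For each one, let $L$ be the subspace given by Theorem 3.1. Sums of at most $D^2$ dilation classes lie in finitely many cosets $a+L$ with $a$ arithmetic.

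For each such coset with $a\notin L$, rationality of $L$ gives an integral homology class $h$ that annihilates $L$ and has $a(h)\ne0$. Record the image of $h$ in $H_1(X;\mathbb Z)$ and the number $a(h)$.

By Proposition 4.1, the pullback of $\zeta$ to some $X_1$ lies in one of the cosets $a+L$ and is nonsingular. By Theorem 3.1(2), that coset has $a\notin L$. ∎

## 5. Proofs of Theorems A and C

We use the following facts from [Mo, Chapters 4 and 5].

Let $\hat M$ be a component of the transverse orthonormal frame bundle. The lifted foliation $\hat{\mathcal F}$ is transversely parallelizable. Its leaf closures are the fibres of a map $p:\hat M\to W$, which is locally trivial as a bundle of foliated manifolds.

A fibre $\Sigma$ carries a $G$-Lie foliation with dense leaves, where $G$ is simply connected with Lie algebra $\mathfrak g$. The developing map identifies the leaf space of $\tilde\Sigma$ with $G$. The group $\pi_1\Sigma$ acts on it through left translations by a dense subgroup $\Gamma$.

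The *commuting sheaf* $\mathcal C$ is a locally constant sheaf of Lie algebras of transverse Killing fields on $M$, with stalk isomorphic to $\mathfrak g$. Its lift to $\hat M$ consists of the local transverse fields that commute with all global transverse fields. These fields are tangent to the fibres of $p$, where they correspond to the right-invariant fields on $G$.

By [A2] (see also [N1, Theorem 9]),
$$\xi(\mathcal F)(\gamma)=\pm\log\bigl|\det(\text{monodromy of }\mathcal C\text{ along }\gamma)\bigr|.\tag{8}$$
The sign is fixed by conventions and plays no role below.

**Lemma 5.1.** *Suppose that $\mathfrak g$ is tame. Let $\psi:Z\to W$ be a smooth map from an infranilmanifold, and put $X=\psi^*\hat M$. Then $X$ carries a model with identity component $G$ and $\mathfrak h=\mathfrak g$, whose modular class $\zeta$ is the pullback of $\pm\xi(\mathcal F)$. If $\mathfrak g$ is unimodular, $\zeta$ is pulled back from $Z$. Otherwise $\zeta\ne0$.*

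*Proof.* Local trivializations and a partition of unity on the base give a connection on $X\to Z$ whose parallel transport preserves the foliations of the fibres. Over the Euclidean space $\tilde Z$ the foliated bundle is therefore trivial. Thus $\tilde X=\tilde Z\times\tilde\Sigma$, with leaf space $T=\tilde Z\times G$.

The group $\pi_1X$ acts on $T$, and its normal subgroup $\pi_1\Sigma$ acts through left translations by $\Gamma$. Since $\Gamma$ is dense, $\pi_1X$ normalizes the group $G$ of all left translations. Let $\hat G$ be the group generated by $G$ and the image of $\pi_1X$. It is a Lie group with identity component $G$ and $\hat G/G=\pi_1Z$, and $T\to Z$ is a principal $\hat G$-bundle. This defines the model.

The pullback of $\mathcal C$ to $\tilde X$ consists of the infinitesimal generators of the $G$-action on $T$. Its monodromy is therefore $\operatorname{Ad}\circ\rho$ (compare [N1, Proposition 6]). So (8) identifies $\zeta$. Finally, by density of $\Gamma$, the class $\zeta$ vanishes on $\pi_1\Sigma$ exactly when $G$ is unimodular. ∎

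**Proof of Theorem A.** We first prove (2). Let $\gamma$ be a smooth loop in $M$. The class of $\gamma^2$ lifts to a loop in $\hat M$, which projects to a map $\psi:S^1\to W$ and defines a section of $X=\psi^*\hat M$.

By Lemma 5.1, $\zeta$ is $c$ times the pullback of a generator of $H^1(S^1;\mathbb Z)$, where $c=\pm2\,\xi(\mathcal F)(\gamma)$. If $c\ne0$, Corollary 4.2 shows that a nonzero integer multiple of $c$ lies in $\mathbb A$. Hence $\xi(\mathcal F)(\gamma)\in\mathbb A$.

For (1), a taut foliation has $\xi(\mathcal F)=0$, so there is no such loop. Suppose that $\mathcal F$ is non-taut, so that $\xi(\mathcal F)\ne0$. If $\mathfrak g$ is unimodular, use (2). Otherwise apply Lemma 5.1 with $Z$ a point. Corollary 4.2 gives a loop in $\Sigma$ on which $\zeta$ takes a value in $\mathbb A\setminus\{0\}$. Its image in $M$ is the required loop. ∎

**Proof of Theorem C.** Take $G$ simply connected. Let $\rho:\pi_1M\to G$ be the holonomy homomorphism, and let $\mathfrak h$ be the Lie algebra of the closure of its image. The commuting sheaf has monodromy $\operatorname{Ad}\rho|_{\mathfrak h}$, and $\mathfrak h=\operatorname{Lie}G$ if the leaves are dense.

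The developing map defines a model with $Z$ a point and $T=\hat G=G$. By (8), its modular class is $\pm\xi(\mathcal F)$. Apply Corollary 4.2 with $D=\dim M$. ∎

## 6. Proof of Theorem B

In a family, the topology of the leaf closures may change infinitely often. We enlarge them to manifolds of a fixed homotopy type, using the following result of Fukaya [F1, F2] (see also [CFG]).

**Fibration theorem.** *Let $W_i$ be closed Riemannian manifolds of a fixed dimension. Suppose that their diameters, their curvature tensors, and each covariant derivative of their curvature tensors are uniformly bounded. Let $FW_i$ be a component of the orthonormal frame bundle, with its canonical metric. After passing to a subsequence, there are a closed Riemannian manifold $B$ and uniformly Lipschitz smooth fibre bundle projections $FW_i\to B$ whose fibres are infranilmanifolds.*

The base or the fibres may be points. When $\dim W_i\le1$, one can take $B$ to be a point.

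**Proposition 6.1.** *Let $(\mathcal F_t)$ be a smooth family with $\mathcal F_{t_0}$ taut. For $t$ near $t_0$, if the structural algebra of $\mathcal F_t$ is tame, then it is unimodular.*

*Proof.* Suppose that $t_i\to t_0$ and that the structural algebras $\mathfrak g_i$ are tame and not unimodular. Their dimensions are at most $D=q(q+1)/2$.

For $t$ near $t_0$, identify the transverse frame bundles with a fixed manifold $\hat M$. The lifted foliations and their canonical parallelisms depend smoothly on $t$ [N2, §4]. Represent the parallelisms by vector fields $Y^t_1,\dots,Y^t_D$. Choose metrics $g_t$ for which these fields are orthonormal and orthogonal to the leaves. Both choices can be made smoothly in $t$.

Let $p_i:\hat M\to W_i$ be the fibration by leaf closures at $t_i$. The leafwise fields and the commuting sheaf preserve the transverse metric, and together they span $\ker dp_i$. Hence $p_i$ is a Riemannian submersion for $g_{t_i}$ and a unique metric on $W_i$.

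*Uniform bounds.* Write $[Y^t_j,Y^t_k]=\sum_l c^l_{jk}Y^t_l$ modulo leafwise fields. For a local section $\sum a_lY^t_l$ of the commuting sheaf, the functions $a_l$ are constant along the leaves and satisfy
$$Y^t_j(a_l)=-\sum_kc^l_{jk}a_k.$$
So the values of this sheaf form a subbundle of $\hat M\times\mathbb R^D$ that is parallel for a connection depending smoothly on $t$.

View this subbundle as a map from $\hat M$ to a Grassmannian. Parallelism expresses the differential of the map as a smooth function of $t$, the point, and the value of the map. Grassmannians are compact, so repeated differentiation bounds every derivative of the map uniformly in $i$.

After passing to a subsequence, the distributions $H_i=(\ker dp_i)^\perp$ have the same rank and converge in $C^\infty$. By O'Neill's formulas, the curvature of $W_i$ and each of its covariant derivatives are uniformly bounded. Also $\operatorname{diam}W_i\le\operatorname{diam}(\hat M,g_{t_i})$.

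*A fixed homotopy type.* The orthonormal frame bundle of $H_i$ is the pullback by $p_i$ of that of $W_i$. Give it the metric defined by $g_{t_i}$ and the pulled-back Levi-Civita connection. Its projection to the frame bundle of $W_i$ is then a Riemannian submersion.

The pulled-back connection is determined by $g_{t_i}$, $H_i$ and their first derivatives. Since these converge, we can identify the frame bundles of the $H_i$ with a fixed bundle over $\hat M$ in such a way that their metrics converge. Let $Q$ be a component of this bundle, and let $FW_i$ be its image.

By the fibration theorem, along a subsequence we obtain uniformly Lipschitz fibre bundle projections
$$\Psi_i:Q\to FW_i\to B.$$
By the Arzelà–Ascoli theorem we may assume that they converge uniformly, and hence that they are all homotopic. Their fibres $X_i$ over a fixed point of $B$ are then homotopy equivalent to one closed manifold $X$, by equivalences compatible up to homotopy with the inclusions into $Q$.

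*Conclusion.* The manifold $X_i$ is the pullback of $p_i$ along $Z_i\to W_i$, where $Z_i$ is the infranil fibre of $FW_i\to B$. By Lemma 5.1, $X_i$ carries a model whose modular class $\zeta_i$ is nonzero.

Transported to $X$, the class $\zeta_i$ is the pullback of $\pm\xi(\mathcal F_{t_i})$ by a fixed map $X\to Q\to M$. By Nozawa's continuity theorem, $\xi(\mathcal F_{t_i})\to\xi(\mathcal F_{t_0})=0$. Thus $\zeta_i\to0$, contradicting Corollary 4.2. ∎

**Proof of Theorem B under hypothesis (1).** By continuity of $\xi$, the set of taut parameters is closed. Let $t_0$ belong to it. By Proposition 6.1, on a small connected neighbourhood of $t_0$ every member is taut or has tame unimodular structural algebra. By Theorem A(2), $\xi(\mathcal F_t)$ is arithmetic throughout this neighbourhood.

There are only countably many arithmetic classes. So the continuous map $t\mapsto\xi(\mathcal F_t)$ is constant on the neighbourhood, and hence zero there. The set of taut parameters is therefore open as well as closed. ∎

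The remaining cases reduce to this one by the following lemma.

**Lemma 6.2.** *Suppose that the structural algebra $\mathfrak g$ of $\mathcal F$ is not tame. Then $\pi_1M$ contains a non-abelian free group. If also $q\le4$, then $\mathcal F$ is taut.*

*Proof.* The semisimple algebra $\mathfrak g/\mathfrak r$ is nonzero. The monodromy group of $\mathcal C$ on it contains the image of $\Gamma$, which is dense in the adjoint group and so is not virtually solvable. By the Tits alternative [T], the monodromy group contains a non-abelian free group. Such a subgroup lifts to $\pi_1M$.

Now let $q\le4$. Give the flat bundle associated with $\mathcal C$ the metric
$$\|Y\|_x^2=|Y(x)|^2+|\nabla Y(x)|^2,$$
computed on a local transversal. For local sections of $\mathcal C$, this function is constant along the leaves. By naturality under local isometries,
$$A\,\|Y\|^2=2\langle[A,Y],Y\rangle\qquad(A,Y\in\mathcal C).\tag{9}$$
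Fix $x\in M$, identify $\mathcal C_x$ with $\mathfrak g$, and let $\mathfrak k$ consist of the fields vanishing at $x$. By (9), $\operatorname{ad}A$ is skew-symmetric for $A\in\mathfrak k$.

Some noncompact simple Levi factor acts faithfully on $\mathfrak r$. It contains a copy of $\mathfrak{sl}_2(\mathbb R)$. Let $\mathfrak b$ be the two-dimensional upper triangular subalgebra of this copy, and put
$$R=[\mathfrak{sl}_2(\mathbb R),\mathfrak r]\subset\mathfrak n.$$
Then $\dim R\ge2$, and $R$ has no nonzero $\mathfrak{sl}_2(\mathbb R)$-invariant vector.

The nilradical acts trivially on the irreducible subquotients of $\mathfrak g$. So $\operatorname{ad}A$ has real eigenvalues for every $A\in\mathfrak b\oplus R$. If such an $A$ lies in $\mathfrak k$, then $\operatorname{ad}A=0$. A central element of $\mathfrak b\oplus R$ lies in $R$ and is invariant, so it is zero.

Thus $\mathfrak b\oplus R$, of dimension at least four, injects into the normal space at $x$. It follows that $q=4$, that $\mathcal C$ spans the normal space at every point, and that $\mathfrak g=\mathfrak k\oplus\mathfrak b\oplus R$. The character $\operatorname{tr}\operatorname{ad}$ vanishes on $\mathfrak k$ and on $\mathfrak b\oplus R\subset[\mathfrak g,\mathfrak g]$. Hence $\mathfrak g$ is unimodular.

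Let $\tau$ be a nonzero local flat section of $\det\mathcal C$. By (9), $A\log\|\tau\|=\operatorname{tr}\operatorname{ad}A=0$ for all $A\in\mathcal C$. The function $\|\tau\|$ is also constant along the leaves, so it is locally constant. The monodromy of $\det\mathcal C$ therefore has absolute value one, and (8) gives $\xi(\mathcal F)=0$. ∎

Each of hypotheses (2) and (3) of Theorem B thus implies hypothesis (1). This completes the proof of Theorem B.
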